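\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}

\title[Continuum limits of colliding particles]{Continuum limits of AdS spacetimes\\ with colliding particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth 3-dimensional spacetimes can be built out of colliding massive particles, that is, approximated by AdS manifolds with cone angles less than $2\pi$ along a time-like graph. If the stress-energy tensor is positive definite with negative trace, then on every compact set the metric is a uniform limit of such manifolds, and the limiting distribution of velocities can be prescribed. The corresponding non-strict inequalities are necessary for approximations which reproduce the stress-energy tensor, and locally they are sufficient. The same holds for flat and de Sitter manifolds. This is a Lorentzian analog of the approximation of convex surfaces by convex polyhedra.
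\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gravity in dimension 3}

For $\kappa\in\R$, let $X_\kappa$ be the 3-dimensional Lorentz space of constant curvature $\kappa$. It is Minkowski space when $\kappa=0$. Otherwise it is the quadric $\{\langle a,a\rangle=1/\kappa\}$ in $\R^{3,1}$ or $\R^{2,2}$. The case we have in mind is the anti-de Sitter space $AdS_3=X_{-1}$, but $\kappa$ can be any fixed number.

Throughout the paper $(M,g)$ is a smooth, connected, non-compact Lorentz 3-manifold, oriented and time-oriented, of signature $(-,+,+)$. Einstein's equation defines its \emph{stress-energy tensor}
$$ T=\operatorname{Ric}-\tfrac12\operatorname{Scal}\,g+\kappa g~. $$
We raise both indices, so that $T$ is a quadratic form on covectors. In dimension 3, $T$ vanishes exactly when $M$ is locally isometric to $X_\kappa$. Globally hyperbolic vacuum spacetimes with a closed Cauchy surface therefore depend on finitely many parameters. For $\kappa\le0$ they were classified by Mess \cite{mess}.

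\subsection{Particles and collisions}

The standard model of matter in this dimension is the point particle \cite{DJH}. A particle of mass $m>0$ is a cone singularity of angle $2\pi-m$ along a time-like geodesic. For angles less than $\pi$, the AdS classification of Mess was extended by Bonsante and Schlenker \cite{BS}, and canonical foliations are known \cite{CS,CT}.

Lighter particles can collide. Barbot, Bonsante and Schlenker described the geometry at a collision in \cite{BBS1}, where they also gave examples based on polyhedra and on surgeries. In \cite{BBS2} they parameterized the small deformations of a given spacetime with collisions, and left the global existence problem open (see also \cite[Section 9]{questions}). We will use the following class of metrics.

\begin{defi}
A {\bf polyhedral metric} on a triangulated region of $M$ is an identification of each tetrahedron with a geodesic tetrahedron of $X_\kappa$, such that the gluings are isometric. It is a {\bf metric with collisions} if all its singular edges are time-like and have cone angle less than $2\pi$. Those edges are the {\bf particles}, and their endpoints are the {\bf collisions}.
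\end{defi}

Let $m_e$, $u_e$ and $d\tau_e$ be the mass, the future unit tangent and the proper time of a particle $e$. The \emph{stress-energy measure} of the metric is $\sum_e m_e\,u_e\otimes u_e\,d\tau_e$.

We approach global existence by prescribing the geometry of the whole spacetime, up to a small error. The question is then how much of general relativity with matter is captured by the particle model.

\subsection{Kinetic spacetimes}

Each tensor $u_e\otimes u_e$ is positive semi-definite and has negative trace. This suggests a definition.

\begin{defi}
The metric $g$ is {\bf kinetic} if, at every point, $T$ is positive semi-definite and $\tr_gT\le0$. It is {\bf strictly kinetic} if $T$ is positive definite and $\tr_gT<0$.
\end{defi}

A perfect fluid with density $\rho$ and pressure $p$ is strictly kinetic exactly when $0<p<\rho/2$. More generally, call \emph{velocity distribution} for $g$ a family of positive measures $f_x$ on the future unit vectors at $x$, such that
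$$ T(x)=\int u\otimes u\,df_x(u) $$
and such that $x\mapsto\int\phi\,df_x$ is continuous for every \emph{test function} $\phi$, that is, every continuous function with compact support on the bundle of future unit vectors. Solutions of the Einstein--Vlasov and Einstein--Boltzmann equations for massive particles come with such a distribution. They are strictly kinetic wherever $f_x$ is non-zero and has a density.

\begin{example}
Let $\gamma$ be a metric of constant curvature $k\in\{-1,0,1\}$ on a closed oriented surface, and let $\kappa=-1$. The metric $-dt^2+a(t)^2\gamma$ is a perfect fluid with $\rho=1+(k+a'^2)/a^2$ and $p=-1-a''/a$. For $a(t)=2\cos(\sqrt5\,t/2)$ we find $p=1/4$ and $\rho\geq3/4$. So strictly kinetic, globally hyperbolic spacetimes exist in every genus. On a compact set they form an open set of metrics in the $C^2$ topology.
\end{example}

\subsection{Kinetic spacetimes are limits of colliding particles}

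Our main result is that there is no other obstruction.

\begin{theorem}\label{tm:main}
Suppose that $g$ is strictly kinetic, and let $N\subset M$ be compact. For every small $\delta>0$ there is a metric with collisions $g_\delta$ on a neighborhood of $N$ such that:
\begin{enumerate}
\item $g_\delta=g+O(\delta)$ uniformly on $N$,
\item $g_\delta$ has $O(\delta^{-3})$ collisions, and its particles have mass $O(\delta^2)$,
\item as $\delta\to0$, the stress-energy measure of $g_\delta$ converges weakly to $T\vol_g$ in the interior of $N$.
\end{enumerate}
\end{theorem}

Each $g_\delta$ is an exact solution, with constant curvature $\kappa$ outside a finite time-like graph. One can also prescribe how the velocities of the particles are distributed.

\begin{theorem}\label{tm:f}
In the same setting, let $f$ be any velocity distribution for $g$. There is a sequence of metrics with collisions, converging uniformly to $g$ on $N$, such that
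$$ \sum_e m_e\int_e\phi(u_e)\,d\tau_e~\longrightarrow~\int_M\Big(\int\phi\,df_x\Big)\vol_g $$
for every test function $\phi$ supported over the interior of $N$. (In the argument of $\phi$, the vector $u_e$ is normalized with respect to $g$.)
\end{theorem}

If $M$ is globally hyperbolic, it has a smooth function $t$ with time-like gradient whose level sets are Cauchy surfaces \cite{BeSa}. In this case we obtain spacetimes of the kind studied in \cite{BBS2}.

\begin{cor}\label{cr:gh}
Let $M$ be strictly kinetic and globally hyperbolic, with closed Cauchy surfaces. Each slab $\{a<t<b\}$ with compact closure is a uniform limit of globally hyperbolic spacetimes with finitely many collisions. Their collisions can be separated from each other by space-like Cauchy surfaces.
\end{cor}

\subsection{The condition is sharp}

Locally, the distinction between strict and non-strict inequalities disappears.

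\begin{cor}\label{cr:local}
The metric $g$ is kinetic if and only if every point has a neighborhood on which $g$ is a uniform limit of metrics with collisions whose stress-energy measures converge weakly to $T\vol_g$.
\end{cor}

The kinetic condition is also forced by the edge lengths alone. Say that a sequence of polyhedral metrics $g_\delta$, with $\delta\to0$, is a \emph{Regge approximation} of $g$ if each point has a chart in which:
\begin{itemize}
\item the tetrahedra are linear, with diameter $O(\delta)$ and volume at least $c\delta^3$ for some $c>0$,
\item the squared length of each edge differs, uniformly, by $o(\delta^3)$ from the squared $g$-distance between its endpoints.
\end{itemize}
The metrics of Theorem \ref{tm:main} are of this kind, with error $O(\delta^4)$.

\begin{theorem}\label{tm:converse}
If $g$ has a Regge approximation by metrics with collisions, then $g$ is kinetic.
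\end{theorem}

The collisions in these results are chosen as part of the construction. We do not derive a kinetic equation from a fixed collision law, and we do not decide which of the 2-dimensional data of \cite{BBS2} are realized.

\subsection{Polyhedral approximation}

Replacing a smooth metric by a polyhedral one goes back, in relativity, to Regge \cite{regge}. Cheeger, M\"uller and Schrader \cite{CMS} proved that the curvatures converge in an averaged sense, and Theorem \ref{tm:converse} is a variant of their result. Averaged convergence gives no control on the sign or the causal type of an individual singular edge.

The closest earlier result is due to Petrunin \cite{petrunin}. Using convex embeddings, he approximated Riemannian metrics satisfying a pointwise positivity condition by polyhedral metrics of non-negative curvature. The idea that the right condition is membership in the convex cone generated by the singularities is taken from there. The Lorentzian problem has an additional difficulty: the holonomy around every edge which is not time-like has to be \emph{exactly} trivial. So we have to solve a large system of nonlinear equations along with the inequalities.

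In Lorentz signature, the earlier results that we know concern special or linearized situations. Lindgren \cite{lindgren} obtained thin shells in $AdS_3$ as limits of particles meeting at one point. Van de Meent \cite{vdM} studied the weak-field continuum limit of the 4-dimensional polyhedral model of 't Hooft \cite{thooft}. There is also an analogy with the work of Huneau and Luk \cite{HL}, in which null dust appears as a limit of vacuum spacetimes.

\subsection{Contents}

Section \ref{sc:poly} describes the holonomy of a polyhedral metric in terms of its edge lengths. Section \ref{sc:converse} proves Theorem \ref{tm:converse}.

Section \ref{sc:networks} treats the problem at first order, where a system of colliding particles is a framework of bars in equilibrium, with positive tensions. We construct periodic time-like frameworks which carry the tensor $T(x)$ and which contain a rigid part under uniformly positive tension.

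Section \ref{sc:exact} turns this into an exact solution. All errors are moved into the rigid part, where they only change the masses slightly. This use of a rigid framework with a positive stress is borrowed from the theory of tensegrities \cite{RW}. The equations which remain unsolved then follow from the others, by a discrete Bianchi identity.

\section{Polyhedral metrics and their holonomy}\label{sc:poly}

\subsection{Kinetic tensors}

We will need the following description of the kinetic condition.

\begin{lemma}\label{lm:three}
If $T(x)$ is positive definite and $\tr_gT(x)<0$, then $T(x)=\sum_{i=1}^3u_i\otimes u_i$ with the $u_i$ time-like.
\end{lemma}

\begin{proof}
Write $T(x)=\sum u_i\otimes u_i$ for some basis $(u_i)$. Changing this basis by an orthogonal $3\times3$ matrix preserves the sum, and conjugates the matrix $(g(u_i,u_j))$. Any symmetric matrix is orthogonally conjugate to one with equal diagonal entries. So we can achieve $g(u_i,u_i)=\frac13\tr_gT(x)$ for all $i$.
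\end{proof}

\subsection{Gluing tetrahedra}\label{ssc:gluing}

The \emph{squared distance} between nearby points $a$ and $b=\exp_av$ of a Lorentz manifold is $q_g(a,b)=g(v,v)$. It can have either sign, and it is smooth near the diagonal. For a time-like vector we write $|v|=\sqrt{-g(v,v)}$.

Let $K$ be a linear triangulation of a domain of $\R^3$. We use the same letter for an edge and for the vector joining its endpoints. A symmetric bilinear form is determined by its values on the six edges of a tetrahedron, and those values are arbitrary.

Fix a constant Lorentz metric $g_0$. Let $\kappa'$ be close to $0$, and let $q_e$ be close to $g_0(e,e)$ for each edge $e$. Each tetrahedron of $K$ then corresponds to a geodesic tetrahedron of $X_{\kappa'}$ with squared edge lengths $q_e$, unique up to isometry. We parameterize it by barycentric coordinates $t_i$, projected radially to the quadric if $\kappa'\ne0$. Set
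$$ c_{ij}=\frac2{\kappa'}\Big(1-\cos\sqrt{\kappa'q_{ij}}\Big)~,\qquad C=\sum_{i<j}c_{ij}t_it_j~. $$
The metric is then
\begin{equation}\label{eq:metric}
-\frac{\sum_{i<j}c_{ij}\,dt_i\,dt_j}{1-\kappa'C}-\frac{\kappa'\,dC^2}{4(1-\kappa'C)^2}~.
\end{equation}
It depends smoothly on $(q,\kappa')$, including at $\kappa'=0$, and it equals $g_0$ when $\kappa'=0$ and $q_e=g_0(e,e)$. Its restriction to a face depends only on the edges of that face. We thus obtain a polyhedral metric on $K$.

This metric is regular across all faces, including light-like ones. Indeed, suppose that two scalar products close to $g_0$ agree on a plane $\ker n$. Their difference has the form $n\otimes\alpha+\alpha\otimes n$. By the implicit function theorem there is a unique isometry between them of the form $\mathrm{Id}+v\otimes n$ with $v$ small, and it varies smoothly. Applied at a vertex of a face, this places the two adjacent tetrahedra side by side in $X_{\kappa'}$.

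\subsection{The holonomy around an edge}

Let $e$ be an oriented interior edge. Developing the tetrahedra once around $e$, in the positive direction, gives an isometry close to the identity which fixes $e$ pointwise. Let $v$ be the initial velocity of $e$, parameterized by $[0,1]$, and define $J_v$ by $\langle J_va,b\rangle=\vol(v,a,b)$. Whatever the causal type of $v$, its stabilizer in $SO_0(2,1)$ is the one-parameter group generated by $J_v$. So the differential of the holonomy at the origin of $e$ is
$$ \exp(-w_e\varrho^{-1}J_v)~,\qquad\text{where }\varrho=\sqrt{|\det g_0|}~, $$
for a unique small number $w_e$. This number does not depend on the orientation of $e$. It is a smooth function of $\kappa'$ and of the squared lengths in the star of $e$.

\begin{lemma}\label{lm:hol}
The following holds when $(q,\kappa')$ is close enough to the flat data.
\begin{enumerate}
\item If $w_e=0$, the metric is regular along $e$. It is regular at an interior vertex if this holds for all the edges at that vertex.
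\item If $e$ is time-like, its cone angle is $2\pi-w_e|v|/\varrho$.
\item Suppose that $w_e=0$ for all the edges at an interior vertex, except perhaps for three with linearly independent directions. Then $w_e=0$ for those three as well.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the developing map of the star is single-valued. In suitable coordinates it is close to the identity in the Lipschitz norm, so it is an embedding. For (2), note that $J_v/|v|$ is the rotation by $\pi/2$ in $v^\perp$, and that the cone angle is close to $2\pi$.

In case (3), the link of the vertex is a sphere with at most three singular points. The three holonomies, based in a common tetrahedron, have trivial product:
$$ \exp(-w_1J_1)\exp(-w_2J_2)\exp(-w_3J_3)=\mathrm{Id}~. $$
Here $(J_1,J_2,J_3)$ is close to a fixed basis of $\mathfrak{so}(2,1)$. The left-hand side is a local diffeomorphism in $(w_1,w_2,w_3)$, on a neighborhood of $0$ of uniform size. So the $w_i$ vanish.
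\end{proof}

\subsection{The linearized holonomy}

Let $H$ be the differential of $q\mapsto w$ at the flat data. It maps functions on the edges to functions on the edges, and $(H\lambda)_e$ only involves the values of $\lambda$ in the star of $e$.

A \emph{displacement} $u$ assigns a covector $u_a$ to each vertex $a$. Its \emph{strain} is the function $(Ru)_{ab}=2(u_b-u_a)(b-a)$ on the edges. We call $u$ \emph{trivial} if $u_a=Aa+\beta$, where $A$ is skew-symmetric and $\beta$ is constant.

For a field $h$ of symmetric bilinear forms on $\R^3$, set
$$ (\Pi h)_{ab}=\int_0^1h_{a+t(b-a)}(b-a,b-a)\,dt~,\qquad
(\cG h)^{ij}=-\tfrac12\sum_{k,l,m,n}\epsilon^{ikl}\epsilon^{jmn}\partial_k\partial_mh_{ln}~. $$
Thus $\cG h$ is the linearized curvature tensor, seen as a quadratic form on $\Lambda^2\R^3\simeq(\R^3)^*$. It vanishes on symmetrized gradients $\partial_iU_j+\partial_jU_i$. Finally, $\nu_e$ denotes the uniform probability measure on the edge $e$.

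The next lemma is essentially known, see \cite{regge,christiansen}. We give the proof because we need it in Lorentz signature.

\begin{lemma}\label{lm:linear}
The operator $H$ does not depend on $g_0$. Moreover:
\begin{enumerate}
\item $H$ is symmetric.
\item If $K$ triangulates $\R^3$, then $H\lambda=0$ if and only if $\lambda=Ru$ for some displacement $u$.
\item Let $k$ be the tensor field, constant on each tetrahedron, such that $k(e,e)=\lambda_e$. Then, as distributions,
$$ \cG k=\sum_e(H\lambda)_e\;e\otimes e\;\nu_e~. $$
\end{enumerate}
\end{lemma}

\begin{proof}
On one tetrahedron choose an affine 1-form $U$ with symmetrized gradient $k$. It has a unique continuous extension with the same property across each face. The map $z\mapsto z+sU^\sharp$ is, to first order in $s$, a developing map for $g_0+sk$. So after one turn around an edge $e$ with origin $a$, the form $U$ has changed by $-(H\lambda)_e\det(e,z-a,\cdot)$. No metric appears in this description. It applies to Riemannian metrics too, so we may take $g_0$ Euclidean.

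If $H\lambda=0$ on $\R^3$, then $U$ is single-valued, and $\lambda$ is the strain of its values at the vertices. Conversely, a displacement extends to a single-valued piecewise affine form. This proves (2).

Let $m_e$ be $2\pi$ minus the cone angle. By the Euclidean Schl\"afli formula, the differential of $\sum m_e\sqrt{q_e}$ is $\frac12\sum w_e\,dq_e$. So $H$ is a Hessian, which proves (1).

For (3), note that $\cG k=0$ away from the edges, where $k$ is locally a symmetrized gradient. Near an interior point of $e$, use cylindrical coordinates and set $m=(H\lambda)_e\|e\|$. The multivalued vector field $-\frac m{2\pi}\varphi\,\partial_\varphi$ has the same monodromy as $U$, and its symmetrized gradient is $-\frac m\pi r^2d\varphi^2$. So $k$ differs from this tensor by the symmetrized gradient of a single-valued Lipschitz field. Adding the symmetrized gradient of a multiple of $(r\log r-r)\partial_r$, we reach $-\frac m\pi(\log r)(dr^2+r^2d\varphi^2)$. Since the Laplacian of $\log r$ in the plane is $2\pi$ times the Dirac mass, the formula follows near $e$.

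The difference between the two sides is therefore supported at the vertices. Near each vertex it is homogeneous of degree $-2$. A distribution on $\R^3$ with this homogeneity and with support at one point is zero.
\end{proof}

\subsection{Comparison with a smooth metric}\label{ssc:compare}

We work in an oriented chart of $M$. Write $\vol_g=\varrho\det$ and set $\Theta=\varrho^2T$.

For $x\in M$, let $g^x$ be the metric of constant curvature $\kappa$ near $x$ obtained by matching the exponential map of $g$ at $x$ with that of $X_\kappa$. The difference $h^x=g-g^x$ depends smoothly on $x$, and it vanishes at $x$ together with its first derivatives. So the difference of the two curvature tensors at $x$ is $\cG h^x(x)$. In dimension 3, with $\xi=\vol_g(a,b,\cdot)$, the curvature tensor of $g$ satisfies
$$ \operatorname{Rm}(a,b,b,a)-\kappa\big(g(a,a)g(b,b)-g(a,b)^2\big)=T(\xi,\xi)~. $$
It follows that
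\begin{equation}\label{eq:theta}
\cG h^x(x)=\Theta(x)~.
\end{equation}

Consider a linear triangulation of the chart whose tetrahedra have diameter $O(\delta)$ and volume at least $c\delta^3$. Choose an endpoint $x_e$ of each edge $e$. We dilate the chart and the polyhedral metric by the factor $1/\delta$, and apply Section \ref{ssc:gluing} near $e$ with $g_0=g_{x_e}$ and $\kappa'=\kappa\delta^2$. From now on $w_e$, $H$, $\Pi$ and the vector $e$ refer to this dilated picture. We also set $h^x_\delta(z)=h^x(x+\delta z)$.

\begin{lemma}\label{lm:expansion}
Let $\delta\le\Delta\le\sqrt\delta$. Give each edge $ab$ the squared length $q_g(a,b)+\delta^2\ell_{ab}$, where $\ell=O(\Delta^2)$. If $x_e$ is at distance $O(\Delta)$ from $x$, then
$$ w_e=\big(H(\Pi h^x_\delta+\ell)\big)_e+O(\delta\Delta^2)~. $$
The differential of $w_e$ with respect to $\ell$ is $H+O(\delta)$. These estimates are uniform for $x$ in a compact set.
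\end{lemma}

\begin{proof}
The squared lengths $q_{g^x}(a,b)$ come from actual points of $X_\kappa$, so they give $w_e=0$.

The derivative in $s$ of $q_{g^x+sh^x}(a,b)$ is the integral of $h^x(\gamma',\gamma')$ along the geodesic $\gamma:[0,1]\to M$ from $a$ to $b$ for that metric. This geodesic is within $O(\delta^2)$ of the straight segment in the $C^1$ norm. Near $x_e$ we have $h^x=O(\Delta^2)$ and $\partial h^x=O(\Delta)$. Hence
$$ \delta^{-2}\big(q_g(a,b)-q_{g^x}(a,b)\big)=(\Pi h^x_\delta)_{ab}+O(\delta\Delta^2)~. $$

Now join $q_{g^x}$ to $q_g+\delta^2\ell$ by a segment. After dilation, all the data on this segment are within $O(\delta)$ of the flat data of $g_{x_e}$. By Lemma \ref{lm:linear}, the differential of $w_e$ along it is $H+O(\delta)$. Integrating gives the result.
\end{proof}

\section{Limits of colliding particles are kinetic}\label{sc:converse}

The idea is to average the holonomies at a scale between $\delta$ and $\sqrt\delta$.

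\begin{proof}[Proof of Theorem \ref{tm:converse}]
Fix $x\in M$, and write the squared lengths as $q_g+\delta^2\ell$, with $\ell=o(\delta)$. Choose $\Delta$ so that
$$ \delta=o(\Delta)~,\qquad\Delta^2=o(\delta)~,\qquad\ell=o(\Delta^2)~. $$
Set $s=\Delta/\delta$ and $\lambda=\Pi h^x_\delta+\ell$. We work in a ball of radius $O(s)$ around $x$ in the dilated chart. It contains $O(s^3)$ edges, and for each of them Lemma \ref{lm:expansion} gives $w_e=(H\lambda)_e+o(\delta^2)$.

Let $k$ be the piecewise constant tensor associated to $\lambda$. On one tetrahedron, $h^x_\delta$ varies by $O(\delta\Delta)$. So $k=h^x_\delta+o(\Delta^2)$.

Take a smooth function $\psi\geq0$ with compact support and integral $1$, and let $\psi_s(z)=\psi(z/s)$. Integrating by parts twice and using (\ref{eq:theta}), we get
$$ \int\psi_s\,\cG k=\int\psi_s\,\cG h^x_\delta+o(\Delta^2s)=\delta^2s^3\big(\Theta(x)+o(1)\big)~. $$
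By Lemma \ref{lm:linear}(3), it follows that
$$ \Theta(x)=\lim_{\delta\to0}\ \delta^{-2}s^{-3}\sum_ew_e\,\nu_e(\psi_s)\;e\otimes e~. $$
All the coefficients are non-negative, so $\Theta(x)$ is positive semi-definite. Taking the Euclidean trace shows that the sum of the coefficients stays bounded. If $w_e\ne0$ then $e$ is time-like for $g_\delta$, so that $g_x(e,e)\le o(1)$. Therefore $\tr_g\Theta(x)\le0$.
\end{proof}

\section{Periodic networks of particles}\label{sc:networks}

In this section we solve the linearized problem, with the coefficients frozen at a point $x$. The solution has to depend smoothly on $x$.

\subsection{Stresses}

A \emph{framework} is a locally finite graph with vertices in $\R^3$. A \emph{stress} is a function $w$ on its edges. Its \emph{force} at a vertex $a$ is $\sum_bw_{ab}(b-a)$, and $w$ is \emph{balanced} if all its forces vanish. For particles, this is the conservation of energy-momentum at each collision. Equivalently, $\sum w_e(Ru)_e=0$ for all finitely supported displacements $u$.

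A framework is \emph{rigid} if $Ru=0$ only for trivial displacements $u$. A tetrahedron is rigid. So is the 1-skeleton of a union of tetrahedra which are connected through faces. Rigidity is preserved when a new vertex is attached by three edges with independent directions.

The word \emph{periodic} will mean invariant under a fixed lattice $L\Z^3$. The \emph{average} of a periodic stress is
$$ \av(w)=L^{-3}\sum_{e\ \mathrm{mod}\ L\Z^3}w_e\;e\otimes e~. $$

\begin{lemma}\label{lm:range}
Let $K$ be a periodic linear triangulation of $\R^3$.
\begin{enumerate}
\item Every finitely supported balanced stress is $H\lambda$ for some finitely supported $\lambda$.
\item Every periodic balanced stress with average $0$ is $H\lambda$ for some periodic $\lambda$.
\item Let $h$ be a tensor field whose entries are quadratic polynomials. Then $H\Pi h$ is a periodic balanced stress with average $\cG h$. It is unchanged if $h$ is translated.
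\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual of the space of finitely supported functions is the space of all functions. Since $H$ is symmetric, its image in the first space is the annihilator of its kernel in the second. This kernel consists of the strains, and a finitely supported balanced stress annihilates all of them.

(2) In the same way, it suffices to show that the stress annihilates every periodic strain $Ru$, the pairing being the sum over one period. For each period $p$, the displacement $u_{a+p}-u_a$ has zero strain. So it equals $A_pa+\beta_p$, with $A_p$ skew-symmetric and additive in $p$. Since translations commute, $A_pp'=A_{p'}p$. The trilinear form $(A_pp')(p'')$ is symmetric in its first two arguments and skew-symmetric in the last two, so it vanishes.

Hence $u$ is the sum of a periodic displacement $u^0$ and a linear one. This gives $(Ru)_e=(Ru^0)_e+Q(e,e)$ for a constant symmetric form $Q$. The first term is annihilated because the stress is balanced, and the second because its average is $0$.

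(3) A translation changes $h$ by a field with affine entries. Such a field is the symmetrized gradient of a quadratic 1-form, so its image under $\Pi$ is a strain. Hence $H\Pi h$ is unchanged, and in particular it is periodic. It is balanced because $H$ is symmetric and $HR=0$.

The piecewise constant tensor $k$ associated to $\Pi h$ satisfies $k-h=O(1+\|z\|)$. With $\psi_s$ as in Section \ref{sc:converse}, we get $\int\psi_s\,\cG k=s^3\cG h+O(s^2)$. By Lemma \ref{lm:linear}(3), the same integral is $s^3\av(H\Pi h)+O(s^2)$. Now let $s\to\infty$.
\end{proof}

\subsection{A network carrying the stress-energy tensor}

By a theorem of Whitehead \cite{whitehead}, every connected, non-compact, orientable 3-manifold without boundary can be immersed in $\R^3$. We fix an orientation-preserving immersion $\iota:M\to\R^3$ and use it for all charts. Each $T_xM$ is then identified with $\R^3$, and $\varrho$ and $\Theta$ are defined on all of $M$. Distances in $M$ are measured with the pull-back of the Euclidean metric.

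\begin{prop}\label{pr:network}
Suppose that $g$ is strictly kinetic, and let $N'\subset M$ be compact. There exist:
\begin{itemize}
\item a periodic framework $B$, whose edges meet only at common endpoints,
\item rigid periodic subframeworks $B_1,\dots,B_J$, each containing all the vertices of $B$,
\item periodic balanced stresses $w^*(x)$ on $B$, depending smoothly on $x$ near $N'$,
\end{itemize}
and a constant $c>0$, such that for all $x\in N'$:
\begin{enumerate}
\item $\av(w^*(x))=\Theta(x)$,
\item $w^*(x)\geq0$, and $g_x(e,e)\le-c$ whenever $w^*(x)_e>0$,
\item for some $j$, we have $w^*(x')\geq c$ on $B_j$ for all $x'$ within distance $c$ of $x$.
\end{enumerate}
Given a velocity distribution $f$, finitely many test functions $\phi$, and $\varepsilon>0$, we can also ensure that
\begin{equation}\label{eq:test}
\Big|\varrho(x)^{-2}L^{-3}\sum_{e\ \mathrm{mod}\ L\Z^3}w^*(x)_e\,|e|^2\,\phi\big(x,e/|e|\big)-\int\phi\,df_x\Big|<\varepsilon~,
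\end{equation}
where the sum is over the edges with $w^*(x)_e>0$, oriented towards the future.
\end{prop}

The vertices of $B$ will be called \emph{nodes} and its edges \emph{bars}.

\begin{proof}
\emph{Step 1: rational directions.} Fix $x\in N'$. Take a primitive integer vector $v_1$ which is future time-like at $x$, and complete it to a basis of $\Z^3$. After adding a large multiple of $v_1$ to the other two vectors, we have a basis $(v_1,v_2,v_3)$ of future time-like vectors. Let $V_0$ be the set of the seven sums of non-empty subsets of this basis. The tensors $v\otimes v$, $v\in V_0$, span all symmetric tensors. So a small error in a linear combination can be absorbed by a small change in their coefficients.

For small $s>0$, Lemma \ref{lm:three} applies to $\Theta(x)-s\sum_{V_0}v\otimes v$. Replace the three resulting vectors by nearby multiples of integer vectors, and absorb the error. We obtain
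\begin{equation}\label{eq:weights}
\Theta(x)=\sum_{v\in V}t_v\,v\otimes v~,\qquad t_v>0~,
\end{equation}
where $V\supset V_0$ is a finite set of future time-like integer vectors.

If $f$ is given, multiply (\ref{eq:weights}) by a small $s'>0$. Add $1-s'$ times the second moment of a finitely supported measure, with rational directions, approximating $\varrho^2f_x$. If this approximation is good enough, the error can again be absorbed. We get a decomposition (\ref{eq:weights}) for which $\varrho^{-2}\sum t_v|v|^2\phi(x,v/|v|)$ is within $\varepsilon/2$ of $\int\phi\,df_x$, for each of the given $\phi$.

Finally, absorb $\Theta(x')-\Theta(x)$ for $x'$ close to $x$. This extends the $t_v$ to smooth functions on a compact neighborhood of $x$, on which all the properties above persist. Cover $N'$ by the interiors $O_1,\dots,O_J$ of finitely many such neighborhoods, with corresponding sets $V^j\supset V^j_0$ and functions $t^j_v$. Let $(\chi_j)$ be a subordinate partition of unity near $N'$.

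\emph{Step 2: the lattice framework.} Join $n$ to $n+v$ for all $n\in\Z^3$ and all $v\in\bigcup V^j$. Let $B_j$ be the part corresponding to $V^j_0$. It is the 1-skeleton of a triangulation of $\R^3$, in which each parallelepiped spanned by the $j$-th basis is cut into six tetrahedra around its main diagonal. So $B_j$ is rigid.

For $x\in O_j$, let $t^j(x)$ be the stress equal to $t^j_v(x)$ on the translates of each $v\in V^j$, and to $0$ on the other bars. It is balanced, with average $\Theta(x)$.

\emph{Step 3: general position.} The bars may cross, so we perturb the nodes. Let $D\geq1$ bound the lengths of the bars, and fix an integer $L>100D$. Move the nodes periodically by at most $\eta$. For a generic choice, no four nodes at mutual distance at most $10D$ are coplanar. Then bars meet only at common endpoints. For small $\eta$ the tetrahedra of Step 2 remain non-degenerate, so the $B_j$ remain rigid.

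The forces of $t^j(x)$ are now $O(\eta)$, and its average is $\Theta(x)+O(\eta)$. Consider the linear map which sends a periodic stress on $B_j$ to its forces and its average. Its target is the space of pairs formed by a periodic system of forces with zero sum over a period, and a symmetric tensor.

For $\eta=0$ this map is onto. Indeed, a linear form vanishing on its image gives a periodic displacement $u$ and a symmetric form $Q$ with $(Ru)_e+Q(e,e)=0$ on $B_j$. By rigidity, $u_a+\frac12Qa$ is a trivial displacement. Since $u$ is periodic, $Q=0$ and $u$ is constant, so the linear form is zero.

The map therefore has a right inverse which stays bounded as $\eta\to0$. Changing $t^j(x)$ by $O(\eta)$ on $B_j$, we obtain a balanced stress $s^j(x)$ with average $\Theta(x)$, smooth in $x$. Fix $\eta$ so small that, on $\overline{O_j}$, the bars coming from $V^j$ remain time-like and $s^j(x)$ remains positive on them. Set
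$$ w^*(x)=\sum_j\chi_j(x)\,s^j(x)~. $$
Properties (1) and (2) follow, and so does (\ref{eq:test}) if $\eta$ is small enough. Property (3) holds because some $\chi_j(x)$ is at least $1/J$.
\end{proof}

\subsection{A triangulation containing the network}

To build a metric we need a triangulation, and this requires extra vertices. It is important that none of them lies on a bar.

\begin{lemma}\label{lm:triangulation}
For the framework $B$ constructed above, there is a periodic linear triangulation $K$ of $\R^3$ in which each bar is an edge. Moreover there is a periodic function from the vertices of $K$ to the non-negative integers, called the {\bf rank}, such that:
\begin{itemize}
\item the vertices of rank $0$ are the nodes,
\item every other vertex is joined to three vertices of lower rank by edges with linearly independent directions.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{spindle} around a segment $ab$ is the union of three tetrahedra $abs_is_{i+1}$, where $s_1s_2s_3$ is a triangle whose interior crosses the interior of $ab$ transversally.

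Choose one bar $ab$ and a point $s$ close to its midpoint, so that the triangle $abs$ meets the other bars only at $a$ and $b$. Join $s$ to three other nearby nodes. For generic $s$ these three segments have independent directions, and they meet the bars and the triangle only at their endpoints. Repeat this periodically.

Surround all the bars and all the new segments by a periodic family of spindles, taking $s_1=s$ for the bar $ab$. If the spindles are thin enough, any two of them are disjoint or meet at a single common vertex.

Choose a periodic linear triangulation of $\R^3$ in which the spindles and their boundary triangles are subcomplexes \cite[Chapter 2]{RS}. Keep it outside the spindles and on their boundaries, and change it inside as follows. Each triangle $abs_i$ has two subdivided sides. Leave its side $ab$ undivided, and cone its boundary from an interior point. Then cone the boundary of each tetrahedron $abs_is_{i+1}$ from an interior point. In the resulting triangulation $K$, the axis of each spindle is an edge.

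Give rank $0$ to the nodes and rank $1$ to the translates of $s$. Let $o$ be the cone point of the tetrahedron $abss_2$. It is joined to $a$, $b$ and $s$, and we give it rank $2$. The triangle $abo$ is a face of $K$ whose vertices all have a rank.

Now proceed in rounds. In each round, give the next integer as rank to every unranked vertex which forms a tetrahedron with three ranked vertices. By periodicity, every tetrahedron is reached from a translate of $abo$ by crossing a bounded number of faces. So the process ends after finitely many rounds.
\end{proof}

The vertices of positive rank will be called \emph{auxiliary}. For each of them we fix, periodically, three edges as in the lemma, and call them its \emph{ties}. A tie is never a bar. By induction on the rank, the union of any $B_j$ with all the ties is a rigid framework containing every vertex of $K$.

\begin{lemma}\label{lm:local}
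For each edge $e$ of $K$ and each $j$, there is a finitely supported function $\mu^{e,j}$ on the edges such that $H\mu^{e,j}-\mathbf 1_e$ is supported on $B_j$ and on the ties. The values of $\mu^{e,j}$, and the distance from $e$ to its support, are bounded independently of $e$ and $j$.
\end{lemma}

\begin{proof}
A displacement which has zero strain on $B_j$ and on the ties is trivial, so it has zero strain on $e$. By duality, the forces of $\mathbf 1_e$ are those of a finitely supported stress $\sigma$ on $B_j$ and the ties. Apply Lemma \ref{lm:range}(1) to $\mathbf 1_e-\sigma$. The bounds follow by making the choices periodically.
\end{proof}

\section{From the network to the spacetime}\label{sc:exact}

We now prove Theorem \ref{tm:main}. Choose compact sets $N_1$ and $N_2$, with $N$ in the interior of $N_1$ and $N_1$ in the interior of $N_2$. Apply Proposition \ref{pr:network} with $N'=N_2$, take $K$ from Lemma \ref{lm:triangulation}, and extend $w^*(x)$ by zero to the edges which are not bars. These data are now fixed, and all constants below may depend on them.

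The immersion $\iota$ is injective on balls of a fixed radius centered in $N_2$. So for small $\delta$, the triangulation $\delta K$ pulls back to a triangulation of a neighborhood of $N_2$. After dilation by $1/\delta$ it is locally identified with $K$. We use this to transfer all operators of bounded range. As before, $x_e\in M$ is an endpoint of the edge $e$, and we write $w^*_e=w^*(x_e)_e$.

\subsection{An approximate solution}

Let $\bar h^x$ be the quadratic term in the Taylor expansion of $h^x$ at $x$. By (\ref{eq:theta}) and Lemma \ref{lm:range}(3), the stress $H\Pi\bar h^x$ is periodic and balanced, with average $\Theta(x)$. The same is true of $w^*(x)$. By Lemma \ref{lm:range}(2) there is a periodic $\lambda(x)$ such that
$$ H\lambda(x)=w^*(x)-H\Pi\bar h^x~. $$
Using a fixed right inverse of $H$ on periodic functions, we can take $\lambda(x)$ smooth in $x$.

Let $\mu$ be a function on the edges with $\|\mu\|_\infty\le1$. We give each edge $e=ab$ with $x_e\in N_2$ the squared length
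\begin{equation}\label{eq:lengths}
q_g(a,b)+\delta^4\big(\lambda(x_e)_e+\mu_e\big)~.
\end{equation}
Let $x_e\in N_1$, and apply Lemma \ref{lm:expansion} with $x=x_e$ and $\Delta=\delta$. On the star of $e$ we have $h^x_\delta=\delta^2\bar h^x+O(\delta^3)$ and $\lambda(x_{e'})=\lambda(x)+O(\delta)$. Therefore
\begin{equation}\label{eq:approx}
\delta^{-2}w_e=w^*_e+(H\mu)_e+r_e(\mu)~,
\end{equation}
where the remainder satisfies
\begin{equation}\label{eq:remainder}
|r_e(\mu)|\le C\delta~,\qquad|r_e(\mu)-r_e(\mu')|\le C\delta\|\mu-\mu'\|_\infty~,
\end{equation}
with $C$ independent of $e$ and $\delta$.

\subsection{Moving the error to the rigid part}

Call an edge \emph{heavy} if $w^*_e\geq c$. A heavy edge is a time-like bar, and a change of order $\delta$ in its coefficient is harmless. Let $E$ be the set of edges $e$ with $x_e\in N_1$ which are not ties. For $e\in E$, choose $j(e)$ by applying Proposition \ref{pr:network}(3) at $x_e$. For a function $y$ on $E$, set
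$$ \Lambda y=\sum_{e\in E}y_e\,\mu^{e,j(e)}~. $$
By Lemma \ref{lm:local}, the operator $\Lambda$ is bounded in the sup norm, uniformly in $\delta$.

The support of $H\mu^{e,j(e)}$ lies within distance $O(\delta)$ of $x_e$. So for small $\delta$, all the bars of $B_{j(e)}$ in this support are heavy. Extending $y$ by zero, we conclude that $H\Lambda y-y$ is supported on the heavy edges and the ties.

By (\ref{eq:remainder}), for small $\delta$ the map $y\mapsto-r(\Lambda y)|_E$ is a contraction of the ball $\{\|y\|_\infty\le C\delta\}$. Let $y$ be its fixed point, and let $g_\delta$ be the polyhedral metric given by (\ref{eq:lengths}) with $\mu=\Lambda y$. Equation (\ref{eq:approx}) shows that, for $e\in E$,
\begin{equation}\label{eq:exact}
w_e=\begin{cases}\delta^2\big(w^*_e+O(\delta)\big)&\text{if $e$ is heavy,}\\ \delta^2w^*_e&\text{otherwise.}\end{cases}
\end{equation}
In particular $w_e=0$ for each $e\in E$ which is not a bar.

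\subsection{The ties are regular}

It remains to deal with the ties, on which we have imposed no equation.

\begin{lemma}\label{lm:ties}
There is a constant $C'$ such that $w_e=0$ for every tie of an auxiliary vertex at distance at least $C'\delta$ from $M\setminus N_1$.
\end{lemma}

\begin{proof}
We use descending induction on the rank. Let $a$ be an auxiliary vertex whose star is contained in $N_1$. Suppose that the ties of its neighbors of higher rank have $w_e=0$.

No edge at $a$ is a bar. So each of these edges is one of the following: an edge of $E$ with $w_e=0$, a tie of a neighbor of higher rank, or one of the three ties of $a$. Only those last three can have $w_e\ne0$, and their directions are independent. By Lemma \ref{lm:hol}(3), they have $w_e=0$ too.

Each step of the induction loses a distance $O(\delta)$, and the number of ranks does not depend on $\delta$.
\end{proof}

\subsection{Proof of the main results}

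\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $\delta$ be small. By (\ref{eq:exact}) and Lemma \ref{lm:ties}, on a neighborhood of $N$ we have $w_e=0$ when $w^*_e=0$, and $w_e>0$ when $w^*_e>0$. In the second case $g_{x_e}(e,e)\le-c$, so $e$ is time-like for $g_\delta$. By Lemma \ref{lm:hol}, $g_\delta$ is a metric with collisions, and its masses are
$$ m_e=\delta^2\,\frac{w^*_e\,|e|}{\varrho(x_e)}+O(\delta^3)~. $$
This gives (2). After dilation, the squared lengths (\ref{eq:lengths}) are $g_{x_e}(e,e)+O(\delta)$, so (1) follows from (\ref{eq:metric}).

The particle $e$ has proper length $\delta|e|+O(\delta^2)$. Its contribution to the stress-energy measure is therefore
$$ \delta^3\varrho(x_e)^{-1}\,w^*_e\;e\otimes e+O(\delta^4)~. $$
Sum over one period near $x$, and divide by its Euclidean volume $(L\delta)^3$. The result is $\varrho^{-1}\av(w^*(x))+O(\delta)=\varrho T+O(\delta)$. Since $\vol_g=\varrho\det$, this proves (3).
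\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:f}]
Fix finitely many test functions supported over the interior of $N$, and $\varepsilon>0$. Choose the network so that (\ref{eq:test}) holds. The particle $e$ contributes
$$ \delta^3\varrho(x_e)^{-1}\,w^*_e\,|e|^2\,\phi(x_e,e/|e|)+o(\delta^3) $$
to $\sum m_e\int_e\phi(u_e)\,d\tau_e$. As $\delta\to0$, this sum therefore converges to a limit within $\varepsilon\vol_g(N)$ of $\int(\int\phi\,df_x)\vol_g$. A diagonal argument over a countable dense family of test functions gives the required sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:gh}]
Take $N=\{a\le t\le b\}$. For small $\delta$, the form $dt$ is time-like for $g_\delta$ on each tetrahedron. Moreover $dt(v)\geq c'\|v\|$ for all future causal vectors $v$ of $g_\delta$, with $c'>0$. So $t$ increases along causal curves. A causal curve on which $t$ stays in a compact part of $(a,b)$ has finite Euclidean length, and can be extended. Every inextendible causal curve of the slab therefore meets each level set of $t$ exactly once. After a $C^1$-small change of $t$, supported in the slab, the collisions lie on distinct level sets.
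\end{proof}

\begin{remark}
Each collision of $g_\delta$ has heavy particles both entering and leaving it. The holonomy around all the outgoing particles is a product of rotations of order $\delta^2$, in the same sense, whose time-like axes stay in a compact set of directions. It is therefore a rotation with a small positive angle deficit. This is the positivity of the mass of a collision, in the form used in \cite[Section 5.2]{BBS2}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cr:local}]
Suppose that the approximations exist. Then $T\vol_g$ is a weak limit of positive combinations of tensors $u\otimes u$, so $T$ is positive semi-definite. The Euclidean traces of these measures are locally bounded, and $g(u,u)\le o(1)\|u\|^2$ by uniform convergence. Hence $\tr_gT\le0$.

Conversely, let $g$ be kinetic and let $x\in M$. Choose a quadratic tensor field $h$, vanishing at $x$ with its first derivatives, such that $\cG h$ is positive definite and has negative $g_x$-trace. At the point $x$, the derivative at $s=0$ of the stress-energy tensor of $g+sh$ is $\varrho^{-2}\cG h$. The derivative of its trace is $\varrho^{-2}\tr_g\cG h$. The first remains positive definite, and the second negative, on a compact neighborhood of $x$. So $g+sh$ is strictly kinetic on that neighborhood for small $s>0$. Apply Theorem \ref{tm:main} to these metrics and take a diagonal sequence as $s\to0$.
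\end{proof}

\subsection{Two remaining questions}

Theorem \ref{tm:converse} and Corollary \ref{cr:local} each assume more than the uniform convergence of the metrics. We do not know whether every smooth uniform limit of metrics with collisions is kinetic. We also do not know for which non-strictly kinetic metrics the local approximations of Corollary \ref{cr:local} can be made on a whole slab.

\end{document}
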